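\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}

\begin{document}

\title{A short proof of the linking theorem for flood-filling games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Meeks and Scott proved that, in the game Free-Flood-It on a graph $(V,E)$ with colour-set $C$, the number of moves needed to link two vertices can be found for all pairs in time $O(|V|^3|E||C|^2)$. We give a short, self-contained proof of this theorem, by showing that the number of moves is the largest function satisfying the triangle inequality and two local inequalities. Correcting violated inequalities in any order then gives an algorithm with running time $O(|V|^3|E|)$. Correcting them in a suitable order takes time $O(|V|^3)$, whatever the number of colours.
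\end{abstract}

\section{Introduction}

This paper concerns the one-player game Free-Flood-It, whose study goes back to Arthur, Clifford, Jalsenius, Montanaro and Sach \cite{arthur}. A position is a graph with coloured vertices, and in each move the player selects a monochromatic component and gives it a new colour. Two optimisation problems arise.
\begin{itemize}
\item FREE-FLOOD-IT asks how many moves are needed before the whole graph has a single colour.
\item 2-LINKING-FLOOD-IT asks for the number $m(u,v)$ of moves needed before two given vertices $u$ and $v$ lie in the same monochromatic component.
\end{itemize}

The first problem is NP-hard even on square grids with three colours \cite{arthur}. For the second, Meeks and Scott \cite[Theorem 4.8]{graphs} showed that all the values $m(u,v)$ in a connected graph $(V,E)$ with colour-set $C$ can be computed in time $O(|V|^3|E||C|^2)$. The difficulty is that strategies cannot simply be played one after another, since a move intended for one part of the graph may recolour another part. Their proof establishes monotonicity and subadditivity on paths, transfers these to general graphs by means of ``critical'' paths, and then derives a recurrence, indexed by the final colour, from a case analysis of the last move. They later treated any fixed number of vertices \cite{trees}, using a theorem on spanning trees whose proof is also lengthy.

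We prove the following results.
\begin{itemize}
\item The function $m$ is the largest solution of three explicit families of inequalities, none of which refers to the final colour.
\item Consequently $m$ can be computed in time $O(|V|^3|E|)$. This implies the theorem of Meeks and Scott.
\item The running time can be reduced to $O(|V|^3)$.
\end{itemize}
The first two results take three short lemmas and use nothing from the literature. We do not reduce the game to paths or trees, and the only step which analyses flooding moves in any detail is Lemma \ref{erasing}.

The closest recent work is that of Rosenke and Scheibner \cite{painting}. They showed that flooding a whole graph takes exactly one step fewer than painting its colouring onto a blank graph with connected brush strokes. Our erasing sequences are their painting plans read backwards, and Lemma \ref{erasing} is the two-vertex version of their equivalence, so this idea is theirs. In \cite{painting}, and in Zhou's subsequent work on grids \cite{zhou}, a plan is first brought into a nested normal form and then converted into moves. We give a direct induction which needs no normal form. The inequalities also have precursors: \eqref{triangle} below is related to the fixed-colour subadditivity of \cite[Corollary 4.7]{graphs}, and a saving for equally coloured ends, as in \eqref{ends}, is familiar from the folklore dynamic program for painting a string (the ``Strange Printer'' exercise). To our knowledge, the resulting description of $m$ and the cubic bound for general graphs are new.

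Section \ref{notation} contains the definitions, and Section \ref{linking} the whole proof of the theorem. The cubic algorithm and some consequences are given separately in Section \ref{cubic}.

\section{Notation and Definitions}
\label{notation}

Throughout, $G=(V,E)$ is a connected graph on $n \geq 2$ vertices, and $\omega: V \to C$ is a colouring, which need not be proper. A \emph{move} gives some colour from $C$ to all the vertices of one monochromatic component. Two vertices are \emph{linked} when they lie in the same monochromatic component, and $m(u,v)$ is the least number of moves after which $u$ and $v$ are linked. An \emph{area} is a nonempty set of vertices inducing a connected subgraph.

An \emph{erasing sequence} for $\omega$ is a sequence $S=(A_1,c_1),\ldots,(A_s,c_s)$ of areas and colours such that
\begin{center}
every vertex of $A_i$ has colour $c_i$ under $\omega$ or lies in an earlier area.
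\end{center}
Equivalently, if $A_i$ is the first area containing $w$, then $\omega(w)=c_i$. One may think of step $i$ as erasing $A_i$, where vertices that are already erased match every colour. Thus earlier erasures never obstruct later ones.

We write $|S|=s$ and $V(S)=A_1 \cup \cdots \cup A_s$, and say that $S$ \emph{joins} $u$ and $v$ if $V(S)$ is an area containing them both. If $B$ is the vertex set of a component of $G[V(S)]$, then each $A_i$ is contained in $B$ or disjoint from it. The terms contained in $B$ therefore form an erasing sequence $S_B$ with $V(S_B)=B$.

\section{Linking pairs of vertices}
\label{linking}

In this section we characterise $m$ and deduce the theorem. Our first step is to replace moves by erasures.

\begin{lma}
\label{erasing}
For all $u,v \in V$, the least length of an erasing sequence joining $u$ and $v$ is $m(u,v)+1$.
\end{lma}

\begin{proof}
Suppose that $t$ moves link $u$ and $v$. For $i \leq t$, let $A_i$ be the component recoloured by move $i$, and $c_i$ its colour just before that move. Let $A_{t+1}$ be the final component containing $u$ and $v$, and $c_{t+1}$ its colour. A vertex keeps its initial colour until it is first recoloured, so this is an erasing sequence $S$. If $B$ is the component of $G[V(S)]$ containing $A_{t+1}$, then $S_B$ joins $u$ and $v$ and has length at most $t+1$.

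Conversely, let $S=(A_1,c_1),\ldots,(A_s,c_s)$ join $u$ and $v$. We show by induction on $s$, for all colourings at once, that $s-1$ moves suffice. The area $A_1$ lies in a monochromatic component $K$, which settles the case $s=1$. Let $s \geq 2$. We may replace $A_s$ by $V(S)$, as this only adds vertices from earlier areas. Hence there is a least $j \geq 2$ such that $A_j$ meets $K$.

Give $K$ the colour $c_j$, using at most one move. Delete the first term of $S$, and replace $A_j$ by the area $A_j \cup K$. The result is an erasing sequence for the new colouring. Indeed, the vertices of $K$ now have colour $c_j$ and first appear in $A_j \cup K$, while every other vertex has the same colour and first appears in the same term as before. Its union is the area $V(S) \cup K$, so it joins $u$ and $v$. By induction, $s-2$ further moves suffice.
\end{proof}

Call a function $g: V \times V \to \mathbb{Z}$ \emph{feasible} if it satisfies the following inequalities, where $\delta(u,v)$ is $0$ if $\omega(u)=\omega(v)$ and $1$ otherwise:
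\begin{align}
g(u,v) &\leq \delta(u,v) && \text{whenever $u=v$ or $uv \in E$,} \label{edge}\\
g(u,v) &\leq g(u,w)+g(w,v) && \text{for all $u,v,w \in V$,} \label{triangle}\\
g(u,v) &\leq g(x,y)+1 && \text{whenever $ux,yv \in E$ and $\omega(u)=\omega(v)$.} \label{ends}
\end{align}
The next two lemmas say that $m$ is the largest feasible function.

\begin{lma}
\label{feasible}
The function $m$ is feasible.
\end{lma}

\begin{proof}
Inequality \eqref{edge} is clear. For the other two we use Lemma \ref{erasing}.

For \eqref{triangle}, take shortest erasing sequences $S$, joining $u$ and $w$, and $T$, joining $w$ and $v$. Write $S=S_1\,(A,c)\,S_2$ and $T=T_1\,(A',c)\,T_2$, where $A$ and $A'$ are the first areas containing $w$; both terms have colour $c=\omega(w)$. Then
$$S_1\;T_1\;(A \cup A',c)\;S_2\;T_2$$
is an erasing sequence joining $u$ and $v$, of length $|S|+|T|-1=m(u,w)+m(w,v)+1$.

For \eqref{ends}, take a shortest erasing sequence $S$ joining $x$ and $y$, and append the term $(V(S) \cup \{u,v\},\omega(u))$.
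\end{proof}

\begin{lma}
\label{largest}
If $g$ is feasible, then $g(u,v) \leq m(u,v)$ for all $u,v \in V$.
\end{lma}

\begin{proof}
By Lemma \ref{erasing}, it is enough to show that $g(u,v) \leq |S|-1$ whenever an erasing sequence $S$ joins $u$ and $v$. We use induction on $|S|$, and by \eqref{edge} we may assume $u \neq v$. Let $T$ be $S$ without its last term (so $T$ is empty if $|S|=1$). Call the vertices of $V(T)$ \emph{old} and the other vertices of $V(S)$ \emph{new}. All new vertices have the same colour.

Choose a $u$-$v$ path $P$ in $G[V(S)]$ with as few new vertices as possible. Then $P$ never returns to a component $B$ of $G[V(T)]$ after leaving it: it can only leave through a new vertex, which we could avoid by rerouting inside $B$.

Cut $P$ into subpaths at its new internal vertices, and consider one of these subpaths, from $p$ to $q$. If it has no old vertex, then it is an edge between two new vertices, and $g(p,q) \leq 0$ by \eqref{edge}. Otherwise it consists of a stretch from $x$ to $y$ inside one component $B$ of $G[V(T)]$, possibly with a new vertex added at one or both ends. In this case
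$$g(p,q) \leq g(x,y)+1 \leq |T_B|.$$
The first inequality follows from \eqref{ends} if both $p$ and $q$ are new, and from \eqref{edge} and \eqref{triangle} if not. The second is the inductive hypothesis for $T_B$.

Different subpaths use different components, so \eqref{triangle} gives
$$g(u,v) \leq \sum_B |T_B| = |T| = |S|-1. \qedhere$$
\end{proof}

It remains to compute the largest feasible function. To \emph{enforce} one of the inequalities in a table $g$ means to check it and, if it fails, to lower the entry on its left-hand side to the value of its right-hand side.

\begin{thm}
\label{main}
Given a connected graph $G=(V,E)$ coloured from a colour-set $C$, the values $m(u,v)$ for all $u,v \in V$ can be computed in time $O(|V|^3|E|)$, and so in particular in time $O(|V|^3|E||C|^2)$.
\end{thm}

\begin{proof}
Set every entry of $g$ to $n$, and enforce inequalities until they all hold. Initially $g \geq m$, by \eqref{edge} and \eqref{triangle} applied to $m$ along a path. Since $m$ is feasible and the right-hand sides are monotone in $g$, enforcing an inequality preserves $g \geq m$. At the end $g$ is feasible, so $g=m$ by Lemma \ref{largest}.

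To organise the work, keep a list of inequalities waiting to be enforced. At first it contains all of them, and an inequality is put back whenever an entry on its right-hand side is lowered. Each entry is lowered at most $n$ times, so each inequality is enforced at most $2n+1$ times. There are $O(n^3+|E|^2)$ inequalities, so the total time is $O(n^4+n|E|^2)$. This is $O(n^3|E|)$, because $n-1 \leq |E| \leq n^2$.
\end{proof}

\section{A cubic algorithm}
\label{cubic}

The proof of the theorem is complete, and this section records some refinements. The first comes from enforcing the inequalities in the order used by Dijkstra's algorithm, a technique which Knuth \cite{knuth} extended to general systems of this kind.

\begin{thm}
\label{fast}
The values $m(u,v)$ for all $u,v \in V$ can be computed in time $O(|V|^3)$.
\end{thm}

\begin{proof}
Set every entry to $n$ and enforce \eqref{edge}. Then repeatedly choose an unsettled entry $g(x,y)$ of least value, declare it \emph{settled}, and enforce the inequalities which have it on their right-hand side. These right-hand sides are all at least $g(x,y)$, so entries are settled in nondecreasing order of value and never change once settled. Hence each inequality holds from the time that the last entry on its right has been processed. The final table is therefore feasible, and equals $m$ as before.

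Keeping the unsettled entries in doubly linked lists, one for each value, we can make each choice in time $O(n)$ and each update in constant time. The instances of \eqref{triangle} take time $O(n)$ for each settled entry. For \eqref{ends}, on settling $g(x,y)$ we run through the neighbours $u$ of $x$, and for each $u$ through the neighbours $v$ of $y$. We skip the inner loop if it has already been run for the pair $(u,y)$, since it then imposed a bound $g(x',y)+1 \leq g(x,y)+1$ on the same entries. Both loops thus take total time $O(n|E|)$, and the whole computation takes time $O(n^3)$.
\end{proof}

Flooding a path is the same as linking its ends, so Theorem \ref{fast} recovers the cubic bound known for paths (see \cite{fukui}). It also lowers the time for the additive approximation on boards of fixed height in \cite[Corollary 4.10]{graphs} from quartic to cubic, as that approximation is a single value $m(u,v)$.

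The algorithm of \cite{graphs} finds, along the way, the number $m(u,v,d)$ of moves needed to link $u$ and $v$ in a prescribed colour $d$. We did not need these numbers, but they can be recovered from $m$.

\begin{cor}
\label{prescribed}
The values $m(u,v,d)$ for all $u,v \in V$ and $d \in C$ can be computed in time $O(|V|^3|C|)$.
\end{cor}

\begin{proof}
In both halves of the proof of Lemma \ref{erasing}, the final colour of $u$ and $v$ is the last colour of the sequence. So $m(u,v,d)+1$ is the least length of an erasing sequence which joins $u$ and $v$ and has last colour $d$.

Fix $d$. Give a pair $(x,y)$ cost $0$ if $x=y$ and $\omega(x)=d$, and cost $m(x,y)+1$ otherwise. We claim that $m(u,v,d)$ is the least total cost of a chain $(x_1,y_1),\ldots,(x_r,y_r)$ with $x_1=u$, $y_r=v$ and $y_ix_{i+1} \in E$ for $i<r$.

Given a chain, concatenate shortest erasing sequences joining its pairs of positive cost. Then append $(X,d)$, where $X$ consists of all the vertices erased so far and the vertices in the pairs of cost $0$. This sequence joins $u$ and $v$, and its length is one more than the cost of the chain. Conversely, given a joining sequence $S$ with last colour $d$, choose $T$ and $P$ as in the proof of Lemma \ref{largest}. The new vertices of $P$ have cost $0$, and its stretch in a component $B$ has cost at most $|T_B|$ by Lemma \ref{erasing}. They form a chain of cost at most $|S|-1$, which proves the claim.

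Cheapest chains are shortest paths in a digraph with two copies of $V$, one for the $x_i$ and one for the $y_i$. The Floyd--Warshall algorithm finds them all in time $O(n^3)$ for each $d$.
\end{proof}

\section{Conclusions and open problems}

We have seen that the number of moves needed to link two vertices obeys the triangle inequality, and is the largest function which does so subject to the local conditions \eqref{edge} and \eqref{ends}. This gives a short proof of the theorem of Meeks and Scott, and an algorithm as fast as the Floyd--Warshall algorithm for ordinary distances. Our algorithm fills in the whole table even when only one entry is wanted.

\begin{prob}
Is there an $\varepsilon>0$ such that $m(u,v)$ can be computed, for a single given pair, in time $O(|V|^{3-\varepsilon})$?
\end{prob}

The proof of Lemma \ref{erasing} applies unchanged to any set of vertices in place of $\{u,v\}$, whereas Lemma \ref{largest} uses a path between two vertices. Linking $k$ vertices is polynomial for each fixed $k$ by \cite{trees}, and it would be interesting to have an equally simple description in that case.

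\begin{prob}
For fixed $k \geq 3$, is the number of moves needed to link $k$ vertices the largest solution of a similar system of inequalities, with no reference to the final colour?
\end{prob}

\end{document}
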